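\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\ov}{\overline}
\newcommand{\ve}{\varepsilon}
\newcommand{\G}{\Gamma}
\newcommand{\Int}{\operatorname{Int}}

\begin{document}
\title{Locally Dense $H$-Surfaces in $\mathbb{H}^3$}
\author{Claude}
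\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $H\in[0,1)$, we foliate a region of hyperbolic three-space containing a half-space by complete stable surfaces of constant mean curvature $H$. Every interior leaf is dense in the region, and every connected open orientable surface occurs as an interior leaf. In $\HH^{n+1}$, $n\geq 3$, we obtain such foliations with dense leaves diffeomorphic to $\R^n$.
\end{abstract}

\maketitle

\section{Introduction}

A theorem of Colding and Minicozzi~\cite{CM} says that a complete minimal surface of finite topology embedded in $\R^3$ is proper. Meeks and Rosenberg~\cite{MR} extended this to minimal surfaces with positive injectivity radius, and Meeks and Tinaglia treated non-zero constant mean curvature; see~\cite[Section~11]{MPT}. As is usual in this subject, \emph{embedded} means injectively immersed. An \emph{$H$-surface}, or \emph{$H$-hypersurface}, is embedded and two-sided and has constant mean curvature $H$.

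Properness fails in $\HH^3$. Coskunuzer constructed a complete non-proper minimal plane~\cite{C1}, and later non-proper minimal surfaces of every orientable topological type~\cite{C2}. For each $H\in[0,1)$, Coskunuzer, Meeks and Tinaglia~\cite{CMT} constructed a complete stable $H$-plane whose closure consists of the plane and two catenoids. In these constructions the surface accumulates only on other surfaces, and it is nowhere dense.

We show that a complete stable $H$-surface in $\HH^3$ can be dense in an entire half-space, whatever its topology, and that all topological types can do this at once. A \emph{half-space} is a closed region bounded by a totally geodesic hyperplane. Foliations have smooth leaves and are transversely continuous.

\begin{theorem}\label{main}
Let $H\in[0,1)$, let $\ve>0$ and let $B\subset\HH^3$ be a half-space. There is a closed region $W\supset B$, bounded by two properly embedded $H$-surfaces, and a foliation of $W$ by complete stable $H$-surfaces such that:
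\begin{enumerate}
\item Every leaf in $\Int(W)$ is dense in $W$.
\item Every connected open orientable surface is diffeomorphic to a leaf in $\Int(W)$. The leaves which are planes fill a residual subset of $W$.
\item The principal curvatures of all leaves are at most $1+\ve$ in absolute value.
\end{enumerate}
\end{theorem}

In particular, a complete stable $H$-plane can be dense in the complement of an arbitrarily small neighborhood of one ideal point. Theorem~\ref{main} is sharp in three respects. First, a complete non-compact stable surface with $H\geq1$ is a horosphere, by da Silveira~\cite{dS}. Second, $1+\ve$ cannot be replaced by $1$. Third, no complete connected stable $H$-surface is dense in all of $\HH^3$. The last two facts are proved in Section~\ref{sec:sharp}.

The method works in every dimension.

\begin{theorem}\label{higher}
Let $n\geq3$, let $H\in[0,1)$ and let $B\subset\HH^{n+1}$ be a half-space. Some closed region $W\supset B$ is foliated by complete stable $H$-hypersurfaces with bounded second fundamental form, so that every leaf in $\Int(W)$ is diffeomorphic to $\R^n$ and dense in $W$.
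\end{theorem}

By comparison, the non-proper minimal hypersurfaces in $\R^{n+1}$ of Aryan and McWeeney~\cite{AM} have infinite topology and unbounded curvature. In $\R^4$, bounded curvature and finite second Betti number force properness~\cite{AMT}.

Both theorems come from the next one, which says that constant mean curvature places no restriction on holonomy. An $H$-hypersurface is \emph{admissible} if it is $C^1$ up to infinity and strictly stable in the sense of Definition~\ref{def:adm}. If $G=\pi_1(S)$ acts on $[0,1]$, the \emph{suspension} of the action is $(\wt S\times[0,1])/G$, foliated by the images of the slices $\wt S\times\{s\}$. Here $\wt S$ is the universal cover of $S$.

\begin{theorem}\label{holonomy}
Let $n\geq2$, $H\in[0,1)$ and $\ve>0$, and let $S\subset\HH^{n+1}$ be an admissible $H$-hypersurface. There is a closed region $W$, containing a half-space and bounded by $S$ and a second properly embedded $H$-hypersurface, with the following property. For every action of $\pi_1(S)$ on $[0,1]$ by increasing homeomorphisms, there is a homeomorphism from the suspension onto $W$ which maps each leaf, by a smooth immersion, to a complete stable $H$-hypersurface. The principal curvatures of the leaves are within $\ve$ of those of $S$ at corresponding points.
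\end{theorem}

A dense leaf does not carry the subspace topology. Theorem~\ref{holonomy} also produces examples which do. The following extends the non-proper existence results of~\cite{CMT} (planes) and~\cite{C2} ($H=0$).

\begin{corollary}\label{cor}
For every $H\in[0,1)$, every connected open orientable surface has a complete, stable, non-proper embedding in $\HH^3$ with constant mean curvature $H$ which is a homeomorphism onto its image.
\end{corollary}

The idea of solving for graphs in the universal cover of a region between two $H$-surfaces, and then projecting, is taken from~\cite{CMT}; see~\cite{CMT2} for $\HH^2\times\R$. Correcting a foliation one leaf at a time goes back to Gromov's foliated Plateau problem~\cite{Gr}; see also Lowe~\cite{Lo}. On the topological side, Alvarez, Brum, Mart\'{\i}nez and Potrie~\cite{ABMP} realized all open orientable surfaces in one abstract lamination with dense leaves. Gusm\~ao and Meni\~no Cot\'on~\cite{GM} realized any countable family in a foliation of a closed three-manifold with dense leaves. Like theirs, our choice of holonomy uses Baire category, in the spirit of the proof that generic homeomorphisms generate a free group~\cite{Gh}.

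Our obstruction to density in $\HH^3$ uses a curvature bound, which leaves the following open.

\begin{quote}
\emph{Can a complete connected $H$-surface whose curvature is not locally bounded be dense in $\HH^3$?}
\end{quote}

\section{An outline of the construction}

Fix $H\in[0,1)$. We use the model $\HH^{n+1}=\{(x,z)\in\R^n\times\R\mid z>0\}$. If a hypersurface has Euclidean unit normal $\nu$, with vertical component $\nu_z$, and Euclidean principal curvatures $\kappa_i$, then its hyperbolic principal curvatures are
\begin{equation}\label{eq:k}
k_i=z\kappa_i+\nu_z .
\end{equation}
The mean curvature is their average. The Jacobi operator $L=\Delta+|A|^2-n$ is the linearization of $n$ times the mean curvature under normal variations. A hypersurface is \emph{stable} if $\int\phi L\phi\leq0$ for all compactly supported $\phi$. This holds if $L\psi\leq 0$ for some positive function $\psi$. Fix $\alpha\in(0,1)$. The spaces $C^{k,\alpha}$ are defined by the induced hyperbolic metric and consist of functions, or tensors, with globally bounded norm.

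\begin{definition}\label{def:adm}
A connected $H$-hypersurface $S\subset\HH^{n+1}$ is \emph{admissible} if:
\begin{enumerate}
\item its closure $\ov S$ in $\R^{n+1}$ is a compact embedded $C^1$ hypersurface with boundary, which is transverse to $\{z=0\}$ and satisfies $\ov S\setminus S=\partial\ov S=\ov S\cap\{z=0\}$;
\item $|A|$ is bounded, and some $\psi\in C^{2,\alpha}(S)$ has $\inf\psi>0$ and $\sup L\psi<0$.
\end{enumerate}
\end{definition}

In Section~\ref{sec:fol} we take a thin Euclidean tubular neighborhood of $\ov S$ and solve the mean curvature equation for graphs over $\wt S$. The Euclidean height of a graph is small, but its hyperbolic distance from $\wt S$ is usually unbounded. The function $\psi$ gives both existence and a comparison principle, so the graphs are determined and ordered by their values at infinity. An action on $[0,1]$ supplies an ordered, equivariant family of such values. The corresponding graphs project to a foliation, and this proves Theorem~\ref{holonomy}.

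In Section~\ref{sec:dense} we choose the action. For Theorem~\ref{main} we prescribe three homeomorphisms on a closed nowhere dense set, so that each open orientable surface is encoded in some orbit. We extend them generically, so that no further loops appear in these orbits. A fourth homeomorphism makes all orbits dense.

The admissible hypersurfaces that we need are constructed in the Appendix.

\section{The foliations}\label{sec:fol}

\subsection{The linear problem}

\begin{lemma}\label{linear}
Let $M$ be a complete, connected, non-compact hypersurface immersed in $\HH^{n+1}$, whose second fundamental form has bounded derivatives of every order $\geq 0$. Let $\cL$ be a uniformly elliptic operator on $M$ with coefficients in $C^\alpha$. Suppose that $\psi\in C^{2,\alpha}(M)$ satisfies $\psi\geq c_0$ and $\cL\psi\leq-c_0$, where $c_0>0$.
\begin{enumerate}
\item If a $C^2$ function $v$ is bounded above and $\cL v\geq0$, then $v<0$ or $v\equiv0$.
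\item $\cL\colon C^{2,\alpha}(M)\to C^\alpha(M)$ is an isomorphism, and the norm of its inverse depends only on the bounds in the hypotheses.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $h=v/\psi$ satisfies
\[
a^{ij}\nabla_{ij}h+b^i\nabla_ih+(\cL\psi/\psi)\,h\geq0,
\]
with $a^{ij}$ positive definite and $a^{ij},b^i$ bounded. Since $M$ has bounded curvature, Omori's maximum principle~\cite{Om} gives points along which $h\to\sup h$, $|\nabla h|\to0$ and $\nabla^2h\leq o(1)$. Hence $\sup h\leq0$, and the strong maximum principle gives item~1.

For $f\in C^\alpha(M)$, solve $\cL v=f$ with zero boundary values on the domains of a smooth compact exhaustion. This is possible because $\psi$ is a positive supersolution, and the solutions satisfy $|v|\leq c_0^{-1}(\sup|f|)\psi$. Interior Schauder estimates give a limit solution with the required bound. It is unique by item~1.
\end{proof}

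\subsection{The $H$-graphs over $\wt S$}

Let $S$ be admissible and $G=\pi_1(S)$. The cover $\wt S$ is the interior of the universal cover $\wh S$ of $\ov S$. We use the same letters for points and functions on $S$ and for their lifts.

Since $|A|$ is bounded and the mean curvature is constant, elliptic estimates bound all derivatives of $A$. Thus each $p\in\wt S$ is the center of a chart
\[
\xi\mapsto p+z_pY_p(\xi),\qquad z_p=z(p),\qquad |Y_p|\leq\tfrac12,
\]
defined on a fixed ball of $\R^n$. The maps $Y_p$ are uniformly non-degenerate immersions whose derivatives are bounded independently of $p$.

Along $\partial\ov S$ the normal $\nu$ is not vertical. A partition of unity therefore gives a smooth compactly supported vector field $V$ on $\R^{n+1}$, tangent to $\{z=0\}$, whose Euclidean inner product $\langle V,\nu\rangle$ is positive on $\ov S$. Let $\Phi(\cdot,t)$ be its flow. For some $t_0>0$, the map $\Phi$ is a $C^1$ diffeomorphism from $\ov S\times(-2t_0,2t_0)$ onto a neighborhood of $\ov S$ in $\{z\geq0\}$. The function $\zeta=(z\circ\Phi)/z$ is smooth and positive, including at $z=0$.

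Let $\cX$ be the Banach space of functions $u$ on $\wt S$ for which
\[
\|u\|=\sup|u|+\|z^{-1}du\|_{C^{1,\alpha}}
\]
is finite. Restrictions of smooth functions on $\R^{n+1}$ belong to $\cX$. Put $\beta=z/\langle V,\nu\rangle$, the reciprocal of the hyperbolic normal component of $V$. Then $\beta/z$ is bounded away from zero and is bounded together with all its derivatives. In particular, $w\mapsto\beta w$ is a bounded map $C^{2,\alpha}(\wt S)\to\cX$.

For $\|u\|<t_0$, let $\cH(u)$ be the mean curvature of the immersion
\[
X_u\colon\wt S\to\HH^{n+1},\qquad X_u(p)=\Phi(p,u(p)).
\]
Define the differential operator $L_u$ by $L_uw=n\,D\cH(u)(\beta w)$. If $\cH(u)$ is constant, tangential variations do not change it, and so
\begin{equation}\label{eq:jacobi}
L_uw=L_{X_u}(\phi_u\beta w).
\end{equation}
Here $L_{X_u}$ is the Jacobi operator of $X_u$, and $\phi_u>0$ is the hyperbolic normal component of $V$ along $X_u$. In particular $L_0=L$.

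\begin{lemma}\label{smooth}
The map $\cH$ is smooth from a neighborhood of $0$ in $\cX$ to $C^\alpha(\wt S)$. There are $\delta,c_0>0$ such that, whenever $\|u\|\leq\delta$:
\begin{enumerate}
\item $X_u$ is complete, and its principal curvatures are within $\ve$ of those of $S$;
\item $L_u$ is uniformly elliptic, its coefficients are uniformly bounded in $C^\alpha$, and $L_u\psi\leq-c_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Work in the chart at $p$, and replace $X_u$ by the congruent immersion $X=z_p^{-1}X_u$. With $J=(DY_p,z_p^{-1}Du)$, we have
\begin{gather*}
z(X)=\zeta\cdot(1+z(Y_p)),\qquad DX=D\Phi\,(J),\\
D^2X=D\Phi\,(D^2Y_p,\,z_p^{-1}D^2u)+z_p\,D^2\Phi\,(J,J),
\end{gather*}
where $\zeta$, $D\Phi$ and $D^2\Phi$ are evaluated at $(p+z_pY_p,u)$. The numbers $z_p$ are bounded, and $DX$ is uniformly non-degenerate. By~\eqref{eq:k}, the induced metric and the second fundamental form are therefore smooth functions of
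\[
(\xi,\ u,\ z_p^{-1}Du,\ z_p^{-1}D^2u),
\]
with bounds independent of $p$. The $C^\alpha$ norms of the last three arguments are at most $C\|u\|$. Hence $\cH$ is smooth. Moreover, the metric, the second fundamental form and the coefficients of $L_u$ differ by at most $C\|u\|$ in $C^\alpha$ from their values at $u=0$. Both items follow.
\end{proof}

Call $u$ an \emph{$H$-graph} if $\|u\|\leq\delta$ and $\cH(u)=H$. By elliptic regularity, $H$-graphs are smooth.

\begin{lemma}\label{compare}
If $u$ and $u'$ are $H$-graphs and $(u-u')/z$ is bounded above, then $u<u'$ or $u\equiv u'$.
\end{lemma}

\begin{proof}
The function $v=(u-u')/\beta$ is bounded above. It satisfies $\cL v=0$, where
\[
\cL=\int_0^1L_{tu+(1-t)u'}\,dt .
\]
By Lemma~\ref{smooth}, $\cL\psi\leq-c_0$, so Lemma~\ref{linear} applies.
\end{proof}

\begin{lemma}\label{exist}
There are $\delta_1,C_1>0$ such that for each $f\in\cX$ with $\|f\|\leq\delta_1$ there is a unique $H$-graph $u$ with $(u-f)/z$ bounded. It satisfies $|u-f|\leq C_1z$.
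\end{lemma}

\begin{proof}
The map $(f,w)\mapsto\cH(f+\beta w)$ is smooth near the origin of $\cX\times C^{2,\alpha}(\wt S)$. Its derivative in $w$ at the origin is $L/n$, which is invertible by Lemma~\ref{linear}. The implicit function theorem gives a solution $u=f+\beta w$ with $\|w\|_{C^{2,\alpha}}\leq C\|f\|$. Uniqueness follows from Lemma~\ref{compare}.
\end{proof}

\subsection{Choosing the values at infinity}

Cover $\ov S$ by finitely many evenly covered open sets. Take a subordinate partition of unity consisting of restrictions of smooth functions on $\R^{n+1}$, and lift each member to one sheet of $\wh S$. The sum $\chi\geq0$ of these lifts has compact support in $\wh S$, and
\[
\sum_{g\in G}\chi(g^{-1}p)=1 .
\]
Given an action of $G$ on $[0,1]$ by increasing homeomorphisms, define
\begin{equation}\label{eq:f}
f_s(p)=\eta\sum_{g\in G}\chi(g^{-1}p)\,(g^{-1}s),\qquad p\in\wh S,\quad s\in[0,1].
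\end{equation}
The sum is locally finite, with a bounded number of non-zero terms at each point, and the coefficients $g^{-1}s$ lie in $[0,1]$. Thus $\|f_s\|\leq C\eta$, where $C$ \emph{depends neither on $s$ nor on the action}. Fix $\eta>0$ with $C\eta\leq\delta_1$.

For each $p\in\wh S$, the value $f_s(p)$ is continuous and strictly increasing in $s$. Also $f_0=0$, $f_1=\eta$ and $f_{gs}(gp)=f_s(p)$. Let $u_s$ be the $H$-graph given by Lemma~\ref{exist} for $f_s$. It extends continuously to $\wh S$, with $u_s=f_s$ on $\partial\wh S$.

\begin{claim}\label{family}
The function $(p,s)\mapsto u_s(p)$ is continuous and is strictly increasing in $s$. It satisfies $u_{gs}(gp)=u_s(p)$. Furthermore $u_0=0$, and $u_1$ is $G$-invariant and independent of the action.
\end{claim}

\begin{proof}
If $s<s'$, then $u_s-u_{s'}\leq2C_1z$, and the two functions differ on $\partial\wh S$. So $u_s<u_{s'}$ by Lemma~\ref{compare}.

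Suppose $s_j\to s$. Any subsequence of $u_{s_j}$ has a further subsequence which converges in $C^2_{\rm loc}$ to an $H$-graph $u$ with $|u-f_s|\leq C_1z$. By uniqueness $u=u_s$, which proves continuity. The remaining statements follow from uniqueness and the corresponding properties of $f_s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{holonomy}]
Regard $u_1$ as a function on $S$, and set
\[
W=\{\Phi(p,t)\mid p\in S,\ 0\leq t\leq u_1(p)\}.
\]
This is a closed region bounded by two properly embedded $H$-hypersurfaces. Since $u_1=\eta$ on $\partial\ov S$, it contains a Euclidean half-ball centered at $\Phi(p,\eta/2)$ for $p\in\partial\ov S$. Such a half-ball is a hyperbolic half-space.

By Claim~\ref{family}, the map $(p,s)\mapsto(p,u_s(p))$ is a homeomorphism from $\wt S\times[0,1]$ onto $\{(p,t)\mid 0\leq t\leq u_1(p)\}$. It carries the diagonal action of $G$ to the action on the first factor. Passing to quotients and composing with $\Phi$ gives a homeomorphism from the suspension onto $W$.

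The leaf through $s$ is $\wt S/G_s$, where $G_s$ is the stabilizer of $s$, and it is injectively immersed by $X_{u_s}$. Lemma~\ref{smooth} gives completeness and the curvature bound. Finally, the positive function $\phi_{u_s}\beta\psi$ is $G_s$-invariant, so it descends to the leaf. By~\eqref{eq:jacobi} and Lemma~\ref{smooth} it is a supersolution of the Jacobi operator. Hence the leaf is stable.
\end{proof}

\section{Constructing the dense leaves}\label{sec:dense}

We identify $(0,1)$ with $\R$. An interior leaf of a suspension is dense exactly when the corresponding orbit is dense in $\R$.

\subsection{The topology of the leaves}

A \emph{ribbon graph} is a locally finite graph $\G$ with a cyclic order on the half-edges at each vertex. Replacing vertices by disks and edges by bands gives an oriented surface. We denote its interior by $M(\G)$.

By Proposition~\ref{base} there is an admissible planar surface $S\subset\HH^3$ with five ends. It is homeomorphic to $M(\G_*)$ for a ribbon graph $\G_*$ with one vertex and four oriented loops $a_1,a_2,a_3,b$. To give an action of the free group $\pi_1(S)$ is to choose four increasing homeomorphisms of $\R$ as the holonomies along these loops. We denote them by the same letters.

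The \emph{orbit graph} $\G_x$ has the orbit of $x\in\R$ as its vertex set. It has an edge labelled $g$ from $y$ to $g(y)$, for each vertex $y$ and each of the four generators $g$. It covers $\G_*$, so it is a ribbon graph, and the leaf through $x$ is homeomorphic to $M(\G_x)$.

Let $Q$ be the graph with vertex set $\N^3$, where $\N=\{0,1,\dots\}$, and with an edge $(v,i)$ labelled $a_i$ from $v$ to $v+e_i$. The labels immerse $Q$ in $\G_*$, and so make $Q$ and its subgraphs ribbon graphs.

\begin{lemma}\label{ribbon}
\begin{enumerate}
\item Attaching trees to a connected ribbon graph $\G$ does not change the homeomorphism type of $M(\G)$.
\item Every connected open orientable surface $M$ is homeomorphic to $M(\G)$ for some connected subgraph $\G\subset Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Removing a locally finite family of disjoint, properly embedded, closed half-planes from a surface does not change its homeomorphism type. Indeed, each half-plane can be absorbed into a collar on the outside of its boundary line. This proves item~1: cut across the first band of each tree, and the part of the open surface beyond the cut is such a half-plane.

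For item~2, triangulate $M$ and choose a rooted spanning tree of the $1$-skeleton. Call a vertex \emph{large} if it has infinitely many descendants. At each large vertex, delete the edges to all but one of its large children. The result is a spanning forest whose components are one-ended trees. Their closed regular neighborhoods form a locally finite family of disjoint half-planes. The complement of this family is $M(\G_0)$, where $\G_0$ is the dual graph of the triangulation with the edges dual to the forest removed. So $M\cong M(\G_0)$, and $\G_0$ has valence at most three.

It remains to embed a subdivision of $\G_0$ in $Q$, preserving cyclic orders. Number the vertices $j=0,1,\dots$ and the edges $m=1,2,\dots$. Place vertex $j$ at $(3j+1,0,0)$. From there, three paths, disjoint except at their starting point, run up the columns $\{(3j+l,0)\}\times\N$, $l=0,1,2$. The two outer paths first take one step in the direction $\pm e_1$. Assign the half-edges at $j$ to distinct columns so that the cyclic order is correct. This is possible because there are at most three of them. To draw edge $m$, follow its two columns up to height $m$, step from each in the direction $e_2$, and join the endpoints along the line $\N\times\{(1,m)\}$. Distinct edges have disjoint interiors.
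\end{proof}

\subsection{Choosing the right action}

Let $\cC$ be the set of all subsets of the edge set of $Q$, with the product topology. It is a Cantor set, and we fix an embedding of it in $\R$. We view $c\in\cC$ as a subgraph of $Q$ containing every vertex.

Order $\N^3$ first by the sum of the coordinates and then lexicographically. This order is invariant under translation, and each $v$ has a finite number $m(v)$ of predecessors. Choose pairwise disjoint closed intervals $I_v\subset(0,1)$ and increasing affine embeddings $\varphi_v\colon\cC\to m(v)+I_v$. The set
\[
Z=\bigcup_v\varphi_v(\cC)\subset(0,\infty)
\]
is closed and nowhere dense, and no two of its points differ by a non-zero integer.

Set $b(x)=x+1$. Let $\cA$ be the space of triples $(a_1,a_2,a_3)$ of increasing homeomorphisms of $\R$ satisfying
\begin{align}
a_i(\varphi_v(c))&=\varphi_{v+e_i}(c)&&\text{whenever }(v,i)\in c,\label{eq:prescribed}\\
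x<a_1(x)&<x+e^x&&\text{for all }x\leq-1.\label{eq:slow}
\end{align}
For each $i$, condition~\eqref{eq:prescribed} defines an increasing homeomorphism between two closed unbounded subsets of $(0,\infty)$. Extend it affinely over the bounded gaps and suitably over the left ray; this shows that $\cA$ is non-empty. In the compact-open topology, $\cA$ is a $G_\delta$ subset of the Polish space $\mathrm{Homeo}_+(\R)^3$. Hence it is a Baire space.

\begin{claim}\label{minimal}
For every triple in $\cA$, every orbit of $\langle a_1,b\rangle$ is dense in $\R$.
\end{claim}

\begin{proof}
Let $x\in\R$, and let $I$ be a bounded open interval of length $\lambda$. Choose an integer $m$ so that $I-m$ lies to the left of $\min\{-1,\log\lambda\}$. Choose an integer $m'$ so that $x-m'$ lies to the left of $I-m$. By~\eqref{eq:slow}, the forward $a_1$-orbit of $x-m'$ is increasing until it passes $I-m$, which it does because $a_1$ has no fixed point in $(-\infty,-1]$. Until then its steps are shorter than $\lambda$, so it meets $I-m$. Now apply $b^m$.
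\end{proof}

Call an edge of an orbit graph \emph{prescribed} if it is one of those given by~\eqref{eq:prescribed}. An \emph{excursion} is an edge path $x_0,x_1,\dots,x_m$ without backtracking, such that $x_0\in Z$ and the first edge is not prescribed.

\begin{lemma}\label{generic}
For a residual set of triples in $\cA$, every excursion has $x_1,\dots,x_m$ distinct and outside $Z$.
\end{lemma}

\begin{proof}
Fix $v\in\N^3$ and a reduced word with letters $g_1,\dots,g_m\in\{a_i^{\pm1},b^{\pm1}\}$. There are countably many such choices. Let $K$ be the set of points of $\varphi_v(\cC)$ whose $g_1$-edge is not prescribed. It is open and closed in $\varphi_v(\cC)$, hence compact. For $x_0\in K$, put $x_j=g_j\cdots g_1(x_0)$. Let $\cA_m$ be the set of triples for which $x_1,\dots,x_m$ are distinct and outside $Z$ for all $x_0\in K$. This set is open. We prove that it is dense by induction on $m$, starting from $\cA_0=\cA$.

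If every letter is $b^{\pm1}$, then $\cA_m=\cA$, by the choice of $Z$. Otherwise, let $j$ be the largest index with $g_j\neq b^{\pm1}$. Then $x_m=g_j(x_{j-1})+l$ with $l=\pm(m-j)$.

Take a triple in $\cA_{m-1}$ and a point $x_0\in K$. The points $x_0,\dots,x_{j-1}$ are distinct, and the $g_j$-edge at $x_{j-1}$ is not prescribed. For a subset $K'\subset K$, write $K'_r=g_r\cdots g_1(K')$. We can choose a compact neighborhood $K'$ of $x_0$ in $K$, a bounded open interval $U$, and an open neighborhood $\mathcal N\subset\cA_{m-1}$ of the triple, so that for all triples in $\mathcal N$:
\begin{itemize}
\item $K'_{j-1}\subset U$;
\item $\ov U$ misses $K'_0,\dots,K'_{j-2}$ and the closed set of points whose $g_j$-edge is prescribed.
\end{itemize}

Given any triple in $\mathcal N$, replace $g_j$ by $g_j\circ h$, where $h$ is an increasing homeomorphism supported in $\ov U$. If $h$ is close to the identity, the new triple satisfies~\eqref{eq:prescribed} and~\eqref{eq:slow} and lies in $\mathcal N$. For paths starting in $K'$, the points $x_1,\dots,x_{j-1}$ do not change. Indeed, an earlier letter $g_r=g_j$ is applied at $x_{r-1}\notin\ov U$. An earlier letter $g_r=g_j^{-1}$ has $r\leq j-2$, because the word is reduced, and so its value $x_r$ lies outside $\ov U$.

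The set $E=Z\cup K'_1\cup\dots\cup K'_{j-1}$ is closed and nowhere dense. We can choose $h$ arbitrarily close to the identity so that $h(K'_{j-1})$ misses $g_j^{-1}(E-l)$. To do so, cover the compact nowhere dense set $K'_{j-1}$ by finitely many short disjoint intervals. Then compress each of them into a subinterval which misses $g_j^{-1}(E-l)$. For the new triple, $x_m\notin E$. Also $x_m$ differs from $x_j,\dots,x_{m-1}$ by non-zero integers.

Thus the triples having the required property on $K'$ form an open dense subset of $\mathcal N$. Cover $K$ by finitely many such sets $K'$, and intersect the corresponding subsets. This shows that the original triple lies in the closure of $\cA_m$, which completes the induction.
\end{proof}

\subsection{The proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{base}, we may take $S$ with principal curvatures at most $1+\ve/2$ in absolute value. Apply Theorem~\ref{holonomy}, with $\ve/2$ in place of $\ve$, to the action defined by $b$ and a triple from Lemma~\ref{generic}. All half-spaces are congruent, so after an isometry $W\supset B$. Item~3 is immediate, and item~1 follows from Claim~\ref{minimal}.

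Given a connected open orientable surface $M$, choose $\G\subset Q$ as in Lemma~\ref{ribbon}. Let $c\in\cC$ be its edge set, let $v$ be one of its vertices, and put $x=\varphi_v(c)$. The prescribed edges which can be reached from $x$ along prescribed edges form a copy of $\G$ in $\G_x$. This copy has the same labels, and hence the same cyclic orders. By Lemma~\ref{generic}, a path without backtracking which starts on this copy along any other edge never returns to it and never meets itself. So $\G_x$ is obtained from $\G$ by attaching trees. By Lemma~\ref{ribbon}, the leaf through $x$ is homeomorphic, and therefore diffeomorphic, to $M$.

Taking $M=\R^2$ gives an orbit with trivial stabilizers. The set of points with trivial stabilizer is a $G_\delta$ and contains this dense orbit, so it is residual. This proves item~2.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{higher}]
The torus $\mathbb T^{n-1}$ embeds in $\R^n$. So Proposition~\ref{base} gives an admissible $S\cong\mathbb T^{n-1}\times\R$. Let $\pi_1(S)=\Z^{n-1}$ act on $\R$ by translations with rationally independent lengths. This action is free, and its orbits are dense because $n\geq3$. Apply Theorem~\ref{holonomy}, noting that $\wt S\cong\R^n$, and then an isometry.
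\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
In the proof of Theorem~\ref{main}, let $x$ correspond to the given surface. Following Denjoy, blow up each point of the orbit of $x$ to an interval, with summable lengths, and let the group act affinely between these intervals. The midpoints form an infinite orbit in $[0,1]$. Each of its points is isolated in the orbit, and its stabilizers are those of the original orbit. By Theorem~\ref{holonomy}, the corresponding leaf has the required topology and carries the subspace topology. It is not closed, because the orbit is not closed.
\end{proof}

\begin{remark}
If $S$ is an admissible annulus and the generator of $\pi_1(S)$ fixes only $0$ and $1$, then every interior leaf is a plane whose closure has three leaves. This is the type of lamination found in~\cite{CMT}. At the other extreme, Proposition~\ref{base} provides admissible surfaces with free fundamental group of any finite rank. Hence every finitely generated group of increasing homeomorphisms of $[0,1]$ is the holonomy group of a foliation by stable $H$-surfaces of a region in $\HH^3$.
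\end{remark}

\section{The sharpness of Theorem~\ref{main}}\label{sec:sharp}

The first statement is well known; see Epstein~\cite{Ep}. We include the short proof.

\begin{proposition}
A complete connected surface $\Sigma$ immersed in $\HH^3$ with principal curvatures in $[-1,1]$ is a proper plane.
\end{proposition}

\begin{proof}
Let $r$ be the hyperbolic distance to a point of $\Sigma$. On $\Sigma$, the Hessian of $\cosh r$ is at least $\cosh r-\sinh r>0$. A strictly convex function with a minimum on a complete manifold is proper and has a single critical point.
\end{proof}

\begin{proposition}\label{notdense}
Let $H\in[0,1)$, and let $\Sigma\subset\HH^3$ be a complete connected $H$-surface whose second fundamental form is bounded on each compact subset of $\HH^3$. Then $\Sigma$ is not dense in $\HH^3$.
\end{proposition}

The curvature hypothesis holds for every complete stable $H$-surface, by the estimates in~\cite{RST}.

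We will use the first step in the proof of Novikov's theorem~\cite{No}, extended to topological foliations by Solodov~\cite{So}. It involves only a compact spanning disk, so the ambient manifold need not be compact. It states that if a transversely oriented codimension one foliation of a three-manifold has a null-homotopic closed transversal, then it has a \emph{vanishing cycle}. This is a continuous family of loops $\gamma_t$, $t\in[0,1]$, each lying in a leaf, such that $\gamma_t$ is null-homotopic in its leaf for $t>0$ but $\gamma_0$ is not.

\begin{proof}[Proof of Proposition~\ref{notdense}]
Suppose that $\Sigma$ is dense, and let $p\in\HH^3$. By the curvature bound and embeddedness, the sheets of $\Sigma$ passing close to $p$ are disjoint graphs over a single disk, with uniform estimates. Together with their limits, they form a linearly ordered family of graphs of mean curvature $\pm H$ which covers a neighborhood of $p$.

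Suppose that two distinct members touch at a point $q$ near $p$. By analyticity they do not agree near $q$, so some third member passes strictly between them. It must also pass through $q$. Two of these three graphs have the same mean curvature vector at $q$, which contradicts the maximum principle. Hence $\Sigma$ is a leaf of a foliation of $\HH^3$ whose leaves are complete and vary continuously in the smooth topology. By the Gauss equation, they have curvature at most $H^2-1<0$.

Since $\HH^3$ is simply-connected, the foliation is transversely orientable. The dense leaf meets a transverse arc twice, so there is a closed transversal, and it is null-homotopic. Let $\gamma_t$ be a vanishing cycle. After replacing the loops by fine geodesic polygons in their leaves, we may assume that they are uniformly Lipschitz.

For $t>0$, the loop $\gamma_t$ lifts to a loop in the universal cover of its leaf, which is a Hadamard surface. Coning along geodesics gives a null-homotopy in the leaf, with Lipschitz constant independent of $t$. A subsequence of these null-homotopies converges uniformly as $t\to0$. In each foliation chart the transverse coordinate of the limit is locally constant. The limit is therefore a null-homotopy of $\gamma_0$ in its leaf, a contradiction.
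\end{proof}

\section{Appendix}

Here we construct the admissible hypersurfaces used above. Stable minimal surfaces of every finite orientable type, and proper $H$-surfaces of every orientable type, were constructed in~\cite{OS,MW,C2}. We need the function $\psi$ and control of the principal curvatures, so we give a direct construction. Its building block is the strip used in~\cite{MW,C2}. The pieces are joined by boundary connected sums at infinity, in the spirit of~\cite{MP}.

\begin{proposition}\label{base}
Let $H\in[0,1)$.
\begin{enumerate}
\item For every closed connected smooth hypersurface $N\subset\R^n$, $n\geq2$, there is an admissible $H$-hypersurface in $\HH^{n+1}$ diffeomorphic to $N\times\R$.
\item For every $k\geq1$ and $\ve>0$, there is an admissible planar $H$-surface in $\HH^3$ with $k+1$ ends, whose principal curvatures are at most $1+\ve$ in absolute value.
\end{enumerate}
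\end{proposition}

\subsection{The strip}

Let $P$ denote a Euclidean half-hyperplane in $\{z>0\}$, with boundary in $\{z=0\}$ and $\nu_z=H$. It is umbilic with mean curvature $H$, and its Jacobi operator is $\Delta-n(1-H^2)$.

Let $(y(\tau),z(\tau),\theta(\tau))$ be the solution of
\[
y'=\cos\theta,\qquad z'=\sin\theta,\qquad\theta'=-n(1-H)z^{n-1},
\]
with initial value $(0,1,0)$. Put $q=(1-H)z^n$. Then $\cos\theta=H+q$. While $z>0$, it follows that $y'>0$ and that $\theta$ is strictly decreasing in $(-\pi/2,\pi/2)$. So $z$ reaches $0$ transversely at finite times $\pm\ell$, and $(y,z)|_{[-\ell,\ell]}$ is a smooth embedded arc.

Let $T\subset\HH^{n+1}$ be the product of the open arc with a horizontal $\R^{n-1}$, oriented so that $\nu_z=\cos\theta$. By~\eqref{eq:k}, its principal curvatures are
\[
k_1=H-(n-1)q,\qquad k_2=\dots=k_n=H+q .
\]
Thus $T$ has mean curvature $H$, and $|A|^2=nH^2+n(n-1)q^2$. Since $0<q\leq1-H$, the principal curvatures lie in $[-1,1]$ when $n=2$.

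\begin{lemma}\label{strip}
For small $\mu>0$, we have $L(\mu+q)\leq-\mu(1-H^2)$ on $T$.
\end{lemma}

\begin{proof}
For a function $F(\tau)$, we have $\Delta F=z^2F''-(n-2)zz'F'$. Hence
\[
\Delta q=nq\sin^2\theta-n^2q^2\cos\theta .
\]
Substituting $\cos\theta=H+q$ gives $Lq=-nq^2((n+2)H+2q)\leq-2nq^3$. Therefore
\begin{align*}
L(\mu+q)&\leq-n\mu(1-H^2)+nq^2\big((n-1)\mu-2q\big)\\
&\leq-n\mu(1-H^2)+\tfrac{n}{27}(n-1)^3\mu^3 .\qedhere
\end{align*}
\end{proof}

Fix such a $\mu$.

\subsection{The approximate solutions}

Let $\mathbf n$ be a unit normal field to $N\subset\R^n$. For large $R$, bend the strip along $RN$:
\[
T_R=\{(Rp+y(\tau)\mathbf n(p),\,z(\tau))\mid p\in N,\ |\tau|<\ell\}.
\]
For item~1 of Proposition~\ref{base}, put $S_R=T_R$ and $\psi=\mu+q$.

For item~2, let $N\subset\R^2$ be a smooth convex curve containing a segment. Then a long part of $T_R$ is congruent to a part of $T$ by a horizontal motion. Choose points $o_1,\dots,o_{k-1}$ on one boundary line of this part, at distance at least $1$ from each other and from its ends. In horizontal coordinates centered at $o_i$, the surface is locally a graph
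\[
x_2=\lambda z+g(z),\qquad g(0)=g'(0)=0,
\]
and $\{x_2=\lambda z\}$ is a copy of $P$.

Let $\omega\colon\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Near each $o_i$, put $\omega_R=\omega(R|(x_1,z)|)$. Replace $g$ by $\omega_Rg$, and replace $\mu+q$ by $\psi=\mu+\omega_Rq$. Call the new surface $T'_R$. In the Euclidean ball $B(o_i,R^{-1})$ it coincides with $P$, and $\psi=\mu$ there. Since $z\leq2/R$ wherever $\omega_R\neq1$,
\begin{equation}\label{eq:cutoff}
|D^j(\omega_Rg)|+|D^j(\omega_Rq)|\leq C_jz^{2-j}\qquad(j\geq0),
\end{equation}
with $C_j$ independent of $R$.

Let $\iota_i$ be the inversion in the sphere $\partial B(o_i,R^{-2})$. It is a hyperbolic isometry which preserves $P$ and each of its sides. Form $S_R$ from $T'_R$ by replacing, for each $i$, the part inside $B(o_i,R^{-2})$ with
\[
\iota_i\big(T'_R\setminus B(o_i,R^{-2})\big).
\]
Transport $\psi$ and the orientation by $\iota_i$. On the shell $R^{-3}<|p-o_i|<R^{-1}$ we have $S_R=P$ and $\psi=\mu$, so the gluing is smooth. The result is a boundary connected sum of $k$ annuli, that is, a planar surface with $k+1$ ends.

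In both cases, $\ov S_R$ is a smooth compact embedded hypersurface with boundary, and $\nu_z=H$ along $\partial\ov S_R$.

\begin{claim}\label{limits}
Let $R_j\to\infty$ and $p_j\in S_{R_j}$. After passing to a subsequence and applying isometries which move the $p_j$ into a fixed compact set, the pairs $(S_{R_j},\psi)$ converge to $(T,\mu+q)$ or to $(P,\mu)$. The convergence is smooth and has multiplicity one on compact subsets of $\HH^{n+1}$.
\end{claim}

\begin{proof}
In item~2, the intersection of $S_R$ with any hyperbolic ball of radius $\log R$ agrees with that of $T'_R$ or of some $\iota_i(T'_R)$, and so does $\psi$. It therefore suffices to consider $T_R$ and $T'_R$.

If $z(p_j)$ stays away from $0$, apply horizontal Euclidean motions. The hypersurfaces $R_jN$ converge to a hyperplane, so the limit is $(T,\mu+q)$. If $z(p_j)\to0$, also dilate by $1/z(p_j)$. The hypersurfaces $\ov T_R$ have Euclidean geometry bounded uniformly in $R$, and they satisfy $\nu_z=H$ on the boundary. So the limit is $(P,\mu)$. By~\eqref{eq:cutoff}, the same holds for $T'_R$.
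\end{proof}

\subsection{The exact solutions}

\begin{proof}[Proof of Proposition~\ref{base}]
Claim~\ref{limits} and Lemma~\ref{strip} give the following, uniformly for large $R$:
\begin{itemize}
\item $A$, $\psi$ and all their derivatives are bounded on $S_R$;
\item $\psi\geq\mu$ and $L\psi\leq-\mu(1-H^2)/2$;
\item $S_R$ has an embedded hyperbolic tubular neighborhood of fixed radius.
\end{itemize}
The claim also shows that the mean curvature $H_R$ of $S_R$ tends to $H$ in $C^1$. When $n=2$, the principal curvatures are at most $1+o(1)$ in absolute value.

The hyperbolic normal graph of a small $w\in C^{2,\alpha}(S_R)$ has mean curvature $H_R+\frac1nLw+\mathcal Q(w)$, where $\mathcal Q(0)=0$ and
\[
\|\mathcal Q(w)-\mathcal Q(w')\|_{C^\alpha}\leq C\big(\|w\|_{C^{2,\alpha}}+\|w'\|_{C^{2,\alpha}}\big)\|w-w'\|_{C^{2,\alpha}}.
\]
The constant $C$ is independent of $R$, and by Lemma~\ref{linear} so is the bound on $L^{-1}$. For large $R$, the contraction mapping principle gives $w_R$ whose graph $S$ has mean curvature $H$, with $\|w_R\|_{C^{2,\alpha}}\to0$. The same argument shows that $0$ is the only sufficiently small solution over $P$.

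For large $R$, the graph $S$ is embedded. It satisfies item~2 of Definition~\ref{def:adm} with the transported function $\psi$. When $n=2$, it has the stated bound on principal curvatures. Fix such an $R$ and write $w=w_R$. It remains to check item~1 of the definition.

If $p_j\in S_R$ tends to $\partial\ov S_R$, then the rescalings of $S_R$ at $p_j$ converge to $P$. A subsequence of the transported functions $w$ converges in $C^2_{\rm loc}$ to a small solution over $P$, which must be $0$. Hence $|w|+|\nabla w|\to0$ at $\partial\ov S_R$.

The graph is parametrized by
\[
p\mapsto p+z(p)\,E(w(p),\nu(p)),
\]
where $E$ is smooth and $E(0,\cdot)=0$. Since $|\nabla w|$ is $z$ times the Euclidean norm of $dw$, the second term and its Euclidean derivative tend to $0$ at $\partial\ov S_R$. The parametrization thus extends to a $C^1$ embedding of $\ov S_R$ which agrees with the inclusion to first order along the boundary. Therefore $S$ is admissible.
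\end{proof}

\end{document}
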